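# Kullback–Leibler clustering in fixed dimension: An approximation scheme and its limits

Claude

*Autonomous unpublished manuscript*

## Abstract

Clustering under the *Kullback–Leibler* (KL) divergence is the standard way to group probability distributions, and it is equivalent to quantizing the output of a channel with the least loss of mutual information. Euclidean $k$-means has approximation schemes in fixed dimension for any number $k$ of clusters. These rely on a relaxed triangle inequality that the KL divergence lacks, and the best ratio known for unrestricted inputs has been $O(\log n)$.

In this paper we determine when KL clustering in fixed dimension has an approximation scheme, for arbitrary $k$ and with no assumption on the location of the points. The answer depends on the ratio $W$ of the total weight to the smallest weight.

Our first result is a randomized $(1+\varepsilon)$-approximation that runs in time $n^{O(1)}\exp((\ln W)^\gamma)$ for every fixed $\gamma>0$. This is polynomial for unweighted inputs, and even for quasi-polynomial weights. Our second result is that some restriction on the weights is necessary. Under the Exponential Time Hypothesis, there is a fixed dimension in which inputs with weights written in binary have no polynomial-time approximation scheme.

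## 1 Introduction

The $k$-means problem asks for $k$ centers that minimize the total distortion of a weighted point set. When the points are probability distributions, distortion is usually measured by the KL divergence [5, 13].

The same problem arises in the design of receivers and decoders. Suppose a channel has an input $\mathsf X$ with $d$ values and an output $\mathsf Y$ with $n$ values, and that the output must be reduced to $k$ levels by a map $f$. The information lost is
$$I(\mathsf X;\mathsf Y)-I(\mathsf X;f(\mathsf Y))=\sum_y \Pr[y]\;\mathrm{KL}\big(P_{\mathsf X|y}\,\|\,P_{\mathsf X|f(y)}\big).$$
This is the cost of a KL clustering of the $n$ posteriors. Typically $d$ is a small constant, while $n$ and $k$ are large.

For $d=2$ the problem is solved exactly by dynamic programming [21], but for larger alphabets heuristics are used [17]. The Euclidean approximation schemes [10, 12, 15] do not apply, because the KL divergence is unbounded near the boundary of the simplex. To our knowledge, the best guarantee for unrestricted inputs and arbitrary $k$, even in fixed dimension, is the $O(\log n)$ ratio of Chaudhuri and McGregor [7] for unweighted points.

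In this paper we give the first approximation scheme for this setting. Let $W$ be the total weight divided by the smallest weight, so that $W=n$ for unweighted points.

**Theorem 1.** *For all $d$, $\varepsilon>0$ and $\gamma>0$, a randomized algorithm finds, with probability at least $2/3$, at most $k$ centers whose KL cost is within a factor $1+\varepsilon$ of the optimum. Its running time is*
$$f(d,\varepsilon,\gamma)\cdot n^{O(1)}\cdot\exp\big((\ln W)^\gamma\big).$$

This is a polynomial-time approximation scheme (PTAS) whenever $W\le\exp((\log n)^{O(1)})$. In Euclidean space, weights make no difference to the existence of a PTAS. Here they do.

**Theorem 2.** *Assume the Exponential Time Hypothesis (ETH). There are constants $\varepsilon_0>0$ and $c_0$ such that, for every integer $r\ge2$, no algorithm approximates KL clustering on the simplex with $d=c_0r$ coordinates within a factor $1+\varepsilon_0$ in time*
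$$\exp\big((\ln\ln W)^{r/2}\big)\cdot(\text{input length})^{O(1)}.$$
*The same holds for randomized algorithms under the randomized ETH.*

In particular, there is no PTAS for binary weights in some fixed dimension. By Theorem 1, such inputs can still be approximated in time $\exp((\text{input length})^\gamma)$ for every $\gamma>0$. So under the randomized ETH the problem is not APX-hard either.

### 1.1 Overview of Techniques

The Euclidean scheme of Cohen-Addad, Feldmann and Saulpic [10] starts from a rough solution $L$ and runs a dynamic program over a random hierarchical decomposition. A few centers of $L$ are cut badly by the decomposition. The analysis inserts these into an optimal solution, deletes as many other centers, and bounds the damage by the triangle inequality.

We follow this outline, but the last step fails. For large $t$, take $x=1/t$, $y=e^{-t}$ and $z=e^{-t^2}$ on the half-line. The divergence from $x$ to $y$ is about $1$, and from $y$ to $z$ it is almost $0$, but from $x$ to $z$ it is about $t$. The loss in our setting can be of order $\ln W$. Paying that factor in the precision of the dynamic program would make it superpolynomial. We reduce the loss to $(\ln W)^\gamma$ in three steps.

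**Depth and classes.** At a given scale, the divergence is determined by the Hellinger distance and by the logarithms of the small coordinates of the center, which we call its *depths*. Raising small coordinates is almost harmless to clients at that scale or above. Moreover, the clients fall into a constant number of classes, and within one class a relaxed triangle inequality holds with loss $(\ln W)^\gamma$ (Sections 4 and 6).

**Cascades.** Raising one center can hurt a client at a much finer scale. That client then needs another center to be raised, and so on. Our main lemma shows that these cascades have constant length (Section 6). This is what lets us keep exactly $k$ centers.

**Protected centers.** Some centers of $L$ cannot be inserted by any such exchange. We show that they are sparse at every scale, and we build a decomposition that never cuts near them (Sections 5 and 7).

The lower bound (Section 8) uses depth in the opposite way. Depths that grow geometrically leave room for $(\ln\ln W)^{\Omega(d)}$ incomparable centers, which is enough to encode vertex cover.

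## 2 Related Work

Bregman clustering was formulated by Banerjee et al. [5]. It is NP-hard [2], and it is solvable exactly in polynomial time when both $k$ and $d$ are fixed (see the survey [6]). If all coordinates are bounded away from zero, the KL divergence is within a constant factor of the squared Euclidean distance. This yields approximation schemes for fixed $k$ [3, 22] and constant ratios for general $k$ [6]. For unrestricted inputs, Chaudhuri and McGregor [7] compare the divergence with the Hellinger distance, as we also do.

Cicalese, Laber and Murtinho [9] rule out a PTAS when the dimension is unbounded. They also approximate the entropy impurity $H(\mathsf X\mid f(\mathsf Y))$. That objective exceeds ours by the constant $H(\mathsf X\mid\mathsf Y)$, so our upper bound transfers to it, but not conversely. Work on channel degrading, such as [20], bounds the worst-case loss in terms of $d$ and $k$ rather than in terms of the optimum.

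Dynamic programming over random decompositions was introduced to clustering by Arora, Raghavan and Rao [4]. Approximation schemes for low-dimensional $k$-means were first obtained by local search [12, 15] and later made nearly linear [10, 11]. From [10] we take the guiding solution and the idea of opening its badly cut centers. Our greedy choice of leaders follows Plesník's rule for weighted $k$-center [24]. The bottom-up construction of cells is in the style of dyadic cubes in metric spaces [8, 18]. Covering a Bregman ball by products of greedily chosen intervals appears in Abdullah, Moeller and Venkatasubramanian [1], and we use this device in Lemma 6.

## 3 Definitions

For $p,c\in\mathbb R_{\ge0}^d$, the KL divergence and the Hellinger distance are
$$D(p,c)=\sum_{i=1}^d\Big(p_i\ln\frac{p_i}{c_i}-p_i+c_i\Big),\qquad H(p,c)=\Big(\sum_{i=1}^d(\sqrt{p_i}-\sqrt{c_i})^2\Big)^{1/2}.$$
Every summand of $D$ is nonnegative. Applying $\ln x\le x-1$ to $\sqrt{c_i/p_i}$ gives $H^2\le D$. The words *distance*, *ball* and *diameter* always refer to $H$, which is Euclidean in the coordinates $\sqrt{x_i}$.

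The input is an integer $k\le n$ and a set of $n$ *clients* $p\in\mathbb R^d_{\ge0}$ with weights $w_p$. We scale the weights so that the smallest is $1$; their sum is then $W$. A *solution* is a set $S$ of at most $k$ centers. We write
$$D(p,S)=\min_{c\in S}D(p,c),\qquad \mathrm{cost}(S)=\sum_pw_pD(p,S),$$
and $\mathrm{OPT}$ for the minimum cost. The best center for a cluster is its weighted mean [5]. Hence, if the clients lie in the simplex, any solution can be moved into the simplex at no extra cost.

**Definition (Raising and depth).** For $\tau>0$, the point $c\vee\tau$ has coordinates $\max(c_i,\tau)$. The *depth* of a number $x>0$ at scale $\tau$ is
$$\delta_\tau(x)=1+\ln_+(\tau/x),\qquad\text{where }\ln_+=\max(\ln,0).$$

We write $c\ge\tau$ if every coordinate of $c$ is at least $\tau$. The following are immediate:
$$D(p,c\vee\tau)\le D(p,c)+d\tau,\qquad H^2(c,c\vee\tau)\le d\tau,\qquad \delta_\tau(x')\le\delta_\tau(x)+\ln_+(x/x').\tag{1}$$

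**Parameters.** Fix $\varepsilon\le1/80$ and an integer $J\ge2$. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ that depends only on $d,\varepsilon,J$. The letter $C$ always denotes such a constant. Put
$$M=(J+1)^d,\qquad R=\lceil40d^{3/2}M\rceil,\qquad B=B_0+\ln W,\qquad K=B^{1/J},$$
$$h=\lceil59\log_2K\rceil,\qquad\Lambda=K^{15}R^{h+1},\qquad\eta=\varepsilon/\Lambda^2.$$
The constant $B_0=B_0(d,\varepsilon,J)$ is chosen last. It is large enough that $C\ln K\le K$ for each of the finitely many constants $C$ below. Since $\log R=O(d\log J)$, we have
$$\Lambda\lesssim B^{O(d\log J/J)},\tag{2}$$
with an absolute constant in the exponent.

**One round.** The algorithm improves a solution in rounds. A round starts from a solution of cost $\Gamma>0$ and sets $\mu=\varepsilon\Gamma/(dW)$. It raises every center to $\mu$, which gives a solution $L$ with $\mathrm{cost}(L)\le(1+\varepsilon)\Gamma$. Let $\ell(p)$ be a best center of $L$ for $p$.

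The *scales* are the numbers $2^a\mu\le4\Gamma$ with $a=0,1,2,\dots$. The *levels* are $s=0,\dots,T$, with
$$r_s=R^s\sqrt\mu,\qquad\theta_s=\eta r_s^2,$$
where $T$ is the least index with $\theta_T\ge100\Gamma$. Thus $T\lesssim B$ and $r_T\ge\Lambda\sqrt{4\Gamma}$.

All centers in a round are at least $\mu$, and every $\tau$ at which we take a depth satisfies $\tau\lesssim\Lambda^2\Gamma$. Therefore
$$\text{every depth is }\lesssim B,\text{ and hence less than }K^{J+1}.\tag{3}$$

**Computation model.** Arithmetic operations, square roots and logarithms have unit cost. Section 9 comments on finite precision.

## 4 Properties of the KL Divergence

We first express the divergence in terms of depths. Centers in this section have positive coordinates. Let
$$\Psi_\tau(p,c)=\tau+\sum_i\min(p_i,\tau)\,\delta_\tau(c_i).$$

**Lemma 1.** *If $H^2(p,c)\le\tau$, then $\Psi_\tau(p,c)\lesssim D(p,c)+\tau\lesssim\Psi_\tau(p,c)$.*

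*Proof.* Let $D_i$ be the $i$th summand of $D(p,c)$.

If $p_i>4\tau$, then $c_i\ge p_i/4>\tau$. So $\delta_\tau(c_i)=1$ and $D_i\le(p_i-c_i)^2/c_i\le9\tau$.

If $p_i\le4\tau$, then $c_i\le9\tau$ and
$$D_i=p_i\ln(\tau/c_i)+p_i\ln(p_i/\tau)-p_i+c_i=p_i\delta_\tau(c_i)+O(\tau).$$
In this case $p_i$ is within a factor $4$ of $\min(p_i,\tau)$. Summing over $i$ proves the lemma. ∎

This gives a relaxed triangle inequality whose loss is a ratio of depths.

**Lemma 2.** *Suppose $D(p,c)\le\tau$ and $H^2(c,c')\le\tau$. If $t\ge1$ and $\delta_\tau(c'_i)\le t\,\delta_\tau(c_i)$ for all $i$, then $D(p,c')\lesssim t\tau$.*

*Proof.* We have $H^2(p,c')\le4\tau$. By Lemma 1,
$$D(p,c')\lesssim\Psi_{4\tau}(p,c')\lesssim\Psi_\tau(p,c')\le t\,\Psi_\tau(p,c)\lesssim t\tau.\qquad∎$$

We will use it in two forms. The first says that a client tolerates a change of depth better when the change happens far below its own scale.

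**Lemma 3.** *Suppose $D(p,c)\le\tau$ and $H^2(c,c')\le\sigma\le\tau$.*

*(a) If $c'\ge\sigma'$ for some $0<\sigma'\le\sigma$, then*
$$D(p,c')\lesssim\tau\Big(1+\frac{\ln(\sigma/\sigma')}{1+\ln(\tau/\sigma)}\Big).$$

*(b) If $t\ge1$ and $\delta_\sigma(c'_i)\le t\,\delta_\sigma(c_i)$ for all $i$, then $D(p,c')\lesssim t\tau$.*

*Proof.* We bound the ratio of depths at scale $\tau$ and apply Lemma 2. If $c_i\ge4\sigma$, then $c'_i\ge c_i/4$, so $\delta_\tau(c'_i)\le3\delta_\tau(c_i)$ by (1). Now let $c_i<4\sigma$, so that $\delta_\tau(\sigma)\le3\delta_\tau(c_i)$.

In case (a), $\delta_\tau(c'_i)\le\delta_\tau(\sigma')$. The ratio is therefore at most $3\delta_\tau(\sigma')/\delta_\tau(\sigma)$, which is three times the expression in parentheses.

In case (b),
$$\delta_\tau(c'_i)\le\delta_\sigma(c'_i)+\ln(\tau/\sigma)\le t\big(\delta_\sigma(c_i)+\ln(\tau/\sigma)\big)=t\,\delta_\tau(\min(c_i,\sigma))\le3t\,\delta_\tau(c_i).\qquad∎$$

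For rounding centers we need a finer estimate. Define the increasing function
$$\varphi_\tau(x)=\begin{cases}2\sqrt{x/\tau}-2,&x\ge\tau,\\-\ln\delta_\tau(x),&x<\tau.\end{cases}$$
Call $c$ and $c'$ *$\tau$-close* if $|\varphi_\tau(c_i)-\varphi_\tau(c'_i)|\le\varepsilon/(12d)$ for all $i$.

**Lemma 4.** *(a) If $c$ and $c'$ are $\tau$-close, then $D(p,c')\le(1+\varepsilon)D(p,c)+\varepsilon\tau$ for every $p$.*

*(b) The quantity $|\varphi_\tau(x)-\varphi_\tau(x')|$ is nonincreasing in $\tau$.*

*(c) On a set of diameter at most $r$ whose points are at least $\mu$, each $\varphi_\tau(c_i)$ varies by at most $2r/\sqrt\tau+\ln\delta_\tau(\mu)$.*

*Proof.* The function $x\varphi_\tau'(x)$ equals $\sqrt{x/\tau}$ for $x\ge\tau$ and $1/\delta_\tau(x)$ for $x<\tau$. It is nonincreasing in $\tau$, which gives (b). Part (c) is immediate from the definition.

For (a), write $x=c_i$ and $D=D(p,c)$, and note that $\partial D/\partial c_i=(x-p_i)/x$. If $x\ge\tau$, then
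$$|x-p_i|\le2\sqrt{xD}+D\le2\sqrt{x/\tau}\,(D+\tau).$$
If $x<\tau$, then $x\delta_\tau(x)\le\tau$ and $p_i\le2\tau+2D$. Also
$$p_i\delta_\tau(x)=p_i\ln(p_i/x)+p_i+p_i\ln(\tau/p_i)\le D+2p_i+\tau.$$
Together these give $|x-p_i|\,\delta_\tau(x)\le6(D+\tau)$.

In both cases $|\partial\ln(D+\tau)/\partial c_i|\le6\varphi_\tau'(c_i)$. Changing one coordinate at a time, we get $D(p,c')+\tau\le e^{\varepsilon/2}(D(p,c)+\tau)$, which implies (a). ∎

## 5 Packing and Covering Bounds

We now build the three objects that a round works with: candidate centers, boxes in which centers are interchangeable, and a hierarchy of cells.

### 5.1 Candidate centers

Let the candidate set $X$ consist of the following points.

- The centers of $L$, and the points $\ell\vee\tau$ for every $\ell\in L$ and every scale $\tau$.
- For every client $p$ and every scale $\tau$, a grid of points at least $\mu$, such that each $c\ge\mu$ with $H^2(p,c)\le\tau$ is $\tau$-close to a grid point.

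By Lemma 4(c) and (3), each grid needs $\lesssim(\ln B)^d$ points. So $|X|\lesssim nB^2$.

**Lemma 5.** *There is a solution $O\subseteq X$ with $\mathrm{cost}(O)\le\mathrm{OPT}+5\varepsilon\Gamma$.*

*Proof.* Raise an optimal solution to $\mu$. Its cost is then at most $\mathrm{OPT}+\varepsilon\Gamma\le2\Gamma$. For each center $c$ in use, let $p$ minimize $D(p,c)$ among the clients of $c$, and let $\tau$ be the least scale that is at least $D(p,c)$. Replace $c$ by a $\tau$-close grid point $c'$.

Every client $q$ of $c$ has $\tau\le2D(q,c)+\mu$. So $D(q,c')\le(1+3\varepsilon)D(q,c)+\varepsilon\mu$ by Lemma 4(a). Summing over the clients proves the lemma. ∎

### 5.2 Boxes

**Lemma 6.** *We can construct partitions of $X$ into* boxes*, one partition per level and each coarsening the previous one, with two properties:*

*(a) Any two points of a level-$s$ box are $\theta_s$-close.*

*(b) A subset of $X$ of diameter at most $r_s$ meets $\lesssim\Lambda^d$ level-$s$ boxes.*

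*Proof.* In each coordinate, we partition the sorted values that occur in $X$ into runs, starting from singletons. At level $s$, scan the previous runs from left to right. Merge consecutive runs for as long as the range of $\varphi_{\theta_s}$ on the merged run is at most $\varepsilon/(12d)$. By Lemma 4(b), each previous run meets this bound on its own.

On the union of two consecutive new runs, the range exceeds $\varepsilon/(12d)$. By Lemma 4(c), a set of diameter at most $r_s$ therefore meets $\lesssim\eta^{-1/2}+\ln B\lesssim\Lambda$ runs. The boxes are the products of runs, intersected with $X$. ∎

### 5.3 Cells

The *type* of $\ell\in L$ at level $s$ is the vector $(\lfloor\log_K\delta_{r_s^2}(\ell_i)\rfloor)_{i\le d}$. By (3) there are at most $M$ types. We call $\ell$ *exposed* at level $s$ if no other center of $L$ within distance $r_s$ has the same type. Balls below are taken within $X$.

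**Lemma 7.** *We can construct random partitions of $X$ into* cells*, one partition per level and each coarsening the previous one, with three properties:*

*(a) Level-$s$ cells have diameter at most $r_s$.*

*(b) If $s+h\le T$, a fixed ball of radius $r_s$ lies in one level-$(s+h)$ cell with probability at least $1-2^{-h}$.*

*(c) If $\ell$ is exposed at level $s+1$, the ball of radius $r_s$ about $\ell$ always lies in one level-$(s+1)$ cell.*

*Proof.* The level-$0$ cells are singletons. Suppose level $s$ has been built. For each $\ell$ exposed at level $s+1$, let its *patch* be the union of the level-$s$ cells that meet the ball of radius $r_s$ about $\ell$. A patch lies within distance $2r_s$ of $\ell$. A *group* is either a connected union of overlapping patches, taken maximal, or a cell that is in no patch.

A connected family of $M+1$ patches would have its centers within distance $4Mr_s\le r_{s+1}$ of each other. Two of them would have the same type, contrary to exposure. So a group has at most $M$ patches, and its diameter is at most $4Mr_s$.

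Choose one point in each group. In the coordinates $\sqrt{x_i}$, lay down a grid of side $r_{s+1}/(2\sqrt d)$ with a fresh uniform shift. Merge the groups whose chosen points fall in the same cube. The new cells have diameter at most $r_{s+1}/2+8Mr_s\le r_{s+1}$. This proves (a) and (c).

For (b), consider a ball of radius at most $r_s$. The chosen points of the groups that meet it lie within distance $5Mr_s$ of its center. Whatever happened at earlier levels, the grid separates them with probability at most $20d^{3/2}M/R\le1/2$. A ball therefore has at least this chance of being united at each of $h$ successive levels, and once united it stays so. ∎

For $x,y\in X$, let $\mathrm{sep}(x,y)$ be the least $r_s$ such that $x$ and $y$ share a level-$s$ cell. If there is no such level, put $\mathrm{sep}(x,y)=\infty$.

## 6 Exchanging Centers

This section is used only in the analysis. Let $O$ be the solution of Lemma 5, and let $o(p)$ be a best center of $O$ for $p$. Pad $O$ with duplicate centers so that it has exactly $k$ members.

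Let $\tau_p$ be the least scale that is at least $\max(D(p,L),D(p,O))$. Then $\tau_p\le\mu+2D(p,L)+2D(p,O)$, so
$$\sum_pw_p\tau_p\le6\Gamma.\tag{4}$$
We say that $c$ *$t$-serves* $p$ if $D(p,c)\le t\tau_p$.

### 6.1 Classes of clients

Put $\alpha_i(p)=\max(\min(p_i/\tau_p,1),1/B)$. The *class* of $p$ is the vector $(\lfloor\log_K(1/\alpha_i(p))\rfloor)_{i\le d}$. There are at most $M$ classes. Within a class, intersecting sublevel sets are nested up to a small factor, as metric balls would be.

**Lemma 8.** *Let $p$ and $q$ have the same class, with $\tau_q\le\tau_p$. Let $1\le t\le K^{28}$ and $z,c\ge\mu$. If $z$ $t$-serves both $p$ and $q$, and $c$ $t$-serves $q$, then $c$ $K^2t^2$-serves $p$.*

*Proof.* We first show that $\ln_+(z_i/c_i)\lesssim t/\alpha_i(q)$. We have $H^2(z,c)\le4t\tau_q$. If $z_i\ge16t\tau_q$, then $c_i\ge z_i/4$ and the claim holds. Otherwise $\ln_+(z_i/c_i)\lesssim\delta_{t\tau_q}(c_i)$. This depth is $\lesssim B$ by (3), and it is $\lesssim t\tau_q/\min(q_i,\tau_q)$ by Lemma 1. The claim follows.

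Now let $\tau=9t\tau_p$, so that $H^2(p,c)\le\tau$. We have $\min(p_i,\tau)\le\tau\alpha_i(p)$ and $\alpha_i(p)\le K\alpha_i(q)$. By Lemma 1 and (1),
$$D(p,c)\lesssim\Psi_\tau(p,z)+\sum_i\min(p_i,\tau)\ln_+(z_i/c_i)\lesssim\tau+tK\tau\lesssim Kt^2\tau_p.$$
The remaining constant is absorbed by one more factor $K$. ∎

### 6.2 Leaders

Process the clients in nondecreasing order of $\tau_p$. Each leader $j$ receives the point
$$u_j=\ell(j)\vee\tau_j\in X.$$
If some earlier leader $j$ has a point $u_j$ that $K^3$-serves the current client $p$, we make one such $j$ the *guardian* of $p$. Otherwise $p$ becomes a *leader*, and is its own guardian. In both cases the guardian $j$ of $p$ has $\tau_j\le\tau_p$, and $u_j$ $K^3$-serves $p$.

For a leader $j$, write $o_j=o(j)$ and $\ell_j=\ell(j)$. Note that $H^2(o_j,u_j)\lesssim\tau_j$.

**Lemma 9.** *No center $K^2$-serves two different leaders.*

*Proof.* Suppose $c$ $K^2$-serves both $f$ and $j$, with $f$ processed first. Then $H^2(c,u_f)\le CK^2\tau_f$. Apply Lemma 3(a) to $j,c,u_f$ with $\tau=CK^2\tau_j$, $\sigma=CK^2\tau_f$ and $\sigma'=\tau_f$. It gives $D(j,u_f)\lesssim K^2(\ln K)\tau_j$. So $u_f$ $K^3$-serves $j$, and $j$ would not be a leader. ∎

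In particular the centers $o_j$ are distinct, and so are the centers $\ell_j$. Let $m$ be $k$ minus the number of leaders. The $m$ members of $O$ other than the $o_j$ are called *spare*.

We will modify $O$ by deleting spare centers and by replacing some $o_j$ with $u_j$. Some clients are indifferent to such changes. Call $q$ *secure* if some leader $f$ satisfies
$$\tau_f\le K^{12}\tau_q\qquad\text{and}\qquad D(q,o_f)\le K^{12}\tau_q.$$
In that case $u_f$ $K^{13}$-serves $q$. This follows from Lemma 3(a) with $\tau=CK^{12}\tau_q$, $\sigma=C\tau_f$ and $\sigma'=\tau_f$.

### 6.3 Cascades are short

For each leader $j$ and each class that occurs among the clients it guards, choose one such client with the least $\tau$. These are the at most $M$ *delegates* of $j$.

Draw an arc $f\to j$ between leaders if $j$ has an insecure delegate $q$ with $o(q)=o_f$. The arc records that moving $o_f$ may force us to move $o_j$. Every leader has at most $M$ incoming arcs.

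**Lemma 10.** *Every directed walk has fewer than $N=(M+1)^{J+1}$ arcs.*

*Proof.* Suppose $j_0\to j_1\to\dots\to j_N$ is a walk, and let $q_s$ be the delegate of $j_s$ responsible for the $s$th arc. Write $a_s=\tau_{j_s}$ and $b_s=\tau_{q_s}$. The center $o_{j_{s-1}}$ $1$-serves the insecure client $q_s$, and $u_{j_s}$ $K^3$-serves it. Hence
$$a_{s-1}>K^{12}b_s,\qquad b_s\ge a_s,\qquad H^2(o_{j_{s-1}},u_{j_s})\le4K^3b_s.\tag{5}$$
Put $\Delta_s=\ln(4K^3b_s/a_s)$. Then $1\le\Delta_s\lesssim B$, so $\Delta_s<K^{J+1}$.

*Step 1: the scales fall at a controlled rate.* Apply Lemma 3(a) to the client $j_{s-1}$ and the centers $o_{j_{s-1}},u_{j_s}$, with $\tau=a_{s-1}$, $\sigma=4K^3b_s$ and $\sigma'=a_s$. It gives
$$D(j_{s-1},u_{j_s})\lesssim a_{s-1}\Big(1+\frac{\Delta_s}{1+\ln(a_{s-1}/\sigma)}\Big).$$
The leader $j_s$ was processed before $j_{s-1}$, so the left side exceeds $K^3a_{s-1}$. This forces $\ln(a_{s-1}/\sigma)\le\Delta_s$, and therefore
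$$\ln(a_{s-1}/a_s)\le2\Delta_s.\tag{6}$$

*Step 2: some pattern repeats.* Let the *rank* of $s$ be $\lfloor\log_K\Delta_s\rfloor\in\{0,\dots,J\}$. Call $s<s'$ a *repeat* if $q_s$ and $q_{s'}$ have the same class, $s$ and $s'$ have the same rank, and no index between them has higher rank.

Consider a stretch of consecutive indices that has ranks at most $\kappa$ and contains no repeat. At most $M$ of its indices have rank $\kappa$, and they divide it into at most $M+1$ stretches of lower rank. By induction its length is at most $(M+1)^{\kappa+1}-1$. So the walk contains a repeat $s<s'$. By (6),
$$\ln(a_s/a_{s'})\le2NK\Delta_s.\tag{7}$$

*Step 3: a repeat makes $q_s$ secure.* Let $f=j_{s'-1}$ and $z=o_f\vee b_{s'}$. By (1), $z$ $(1+d)$-serves $q_{s'}$. The chain
$$u_{j_s},\ o_{j_s},\ u_{j_{s+1}},\ o_{j_{s+1}},\ \dots,\ o_f,\ z$$
has at most $2N$ links. By (5), each has squared length $\lesssim a_s$. Since $N$ is a constant, $H^2(u_{j_s},z)\le Ca_s$.

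Apply Lemma 3(a) to $q_s,u_{j_s},z$ with $\tau=4CK^3b_s$, $\sigma=Ca_s$ and $\sigma'=b_{s'}$. Here $\ln(\tau/\sigma)=\Delta_s$, and $\ln(\sigma/\sigma')\lesssim K\Delta_s$ by (7). Hence $D(q_s,z)\lesssim K^4b_s$.

Thus $z$ $K^5$-serves both $q_s$ and $q_{s'}$, while $o_f$ $1$-serves $q_{s'}$. By Lemma 8, $o_f$ $K^{12}$-serves $q_s$. Also $\tau_f\le a_s\le b_s$. So $q_s$ is secure, which is a contradiction. ∎

Let $A$ be a set of leaders and $E$ a set of spare centers. The *active* leaders form the smallest set with the following properties:

- it contains $A$;
- it contains every leader that has an insecure delegate $q$ with $o(q)\in E$;
- it is closed under following arcs.

Let $O[A,E]$ be obtained from $O$ by deleting $E$ and replacing $o_j$ by $u_j$ for every active $j$. It has at most $k-|E|$ centers.

**Lemma 11.** *(a) Every client is $K^{28}$-served by a center of $O[A,E]$.*

*(b) Suppose $A$ and $E$ are random, and each leader or spare center is selected with probability at most $x$. Then each member of $O$ is deleted or replaced with probability $\lesssim x$.*

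*Proof.* (a) Let $j$ be the guardian of $p$. If $j$ is active, use $u_j$. Otherwise, let $q$ be the delegate of $j$ in the class of $p$. If $q$ is secure because of a leader $f$, then one of $o_f,u_f$ is present and $K^{13}$-serves $q$. If $q$ is insecure, then $o(q)$ is still present, because $j$ is not active. In both cases Lemma 8, with $z=u_j$ and $t=K^{13}$, gives the claim.

(b) By Lemma 10 and the bound on incoming arcs, only a constant number of leaders can reach a given leader. Each of them has at most $M$ delegates. So a leader becomes active only if one of a fixed set of $\lesssim1$ leaders and spare centers is selected. A union bound completes the proof. ∎

## 7 Computing a $1+\varepsilon$ approximation

### 7.1 A solution that respects the cells

The dynamic program will only see centers that share a suitably small cell with $\ell(p)$. We therefore define
$$F_p(S)=\min_{c\in S}\max\big(D(p,c),\ \eta\,\mathrm{sep}(\ell(p),c)^2\big),\qquad F(S)=\sum_pw_pF_p(S).$$

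Call a leader $j$ *lonely* if $\ell_j$ is the only center of $L$ that $K^2$-serves $j$. Call $\ell\in L$ *ordinary* unless $\ell=\ell_j$ for a lonely leader $j$. Ordinary centers can be paid for with spare centers. The others are protected by the decomposition.

**Lemma 12.** *(a) There are at most $2m$ ordinary centers.*

*(b) Let $j$ be lonely and $\sqrt\mu\le r\le\sqrt{d\tau_j}$. Then every $c\in X$ within distance $r$ of $\ell_j$ has $\mathrm{sep}(\ell_j,c)\le R^2r$.*

*Proof.* (a) At most $m$ centers of $L$ are not of the form $\ell_j$. By Lemma 9, each leader that is not lonely is $K^2$-served by one of these centers, and different leaders use different ones. So at most $m$ leaders are not lonely.

(b) Let $s$ be least with $r_s\ge r$, so that $r_{s+1}\le R^2r$. Suppose $\ell_j$ is not exposed at level $s+1$. Then another center $\ell'\in L$ of the same type lies within distance $r_{s+1}$. Apply Lemma 3(b) with $\sigma=r_{s+1}^2\lesssim\tau_j$, $\tau=\max(\sigma,\tau_j)$ and $t=K$. It gives $D(j,\ell')\lesssim K\tau_j$, contrary to loneliness. So $\ell_j$ is exposed, and Lemma 7(c) applies. ∎

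**Lemma 13.** *Over the random choice of cells,*
$$\mathbb E\Big[\min_{S\subseteq X,\ |S|\le k}F(S)\Big]\le\mathrm{OPT}+17\varepsilon\Gamma.$$

*Proof.* Say that a client $p$ is *cut* if some $c\in X$ within distance $K^{15}\sqrt{\tau_p}$ of $\ell(p)$ has $\mathrm{sep}(\ell(p),c)>\Lambda\sqrt{\tau_p}$. Apply Lemma 7(b) with the least $r_s\ge K^{15}\sqrt{\tau_p}$. It shows that $p$ is cut with probability at most $2^{-h}$.

For each $\ell\in L$ and each class that occurs among the clients with $\ell(p)=\ell$, choose one such client with the least $\tau$. These are the *witnesses* of $\ell$. We call $\ell$ *endangered* if one of its witnesses is cut. This has probability at most $M2^{-h}$.

*The solution.* Let $A$ be the set of lonely leaders $j$ whose center $\ell_j$ is endangered. Let $V$ be the set of endangered ordinary centers.

- If $|V|>m$, put $S=L$ and $E=\emptyset$.
- Otherwise, let $E$ be a uniformly random set of $|V|$ spare centers, and put $S=O[A,E]\cup V$.

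In both cases $|S|\le k$. By Lemma 12(a), $\mathbb E|V|\le2mM2^{-h}$, and $V$ is empty if $m=0$. So the first case has probability $\lesssim2^{-h}$, and each spare center lies in $E$ with probability $\lesssim2^{-h}$.

*A bound that always holds.* We claim that every client $p$ has a center $c\in S$ such that
$$c\text{ }K^{58}\text{-serves }p\qquad\text{and}\qquad\mathrm{sep}(\ell,c)\le\Lambda\sqrt{\tau_p},\qquad\text{where }\ell=\ell(p).$$
If $S=L$ or $\ell\in V$, take $c=\ell$. Otherwise there are three cases. In them we use that a center which $K^{28}$-serves a client $q$ lies within distance $K^{15}\sqrt{\tau_q}$ of $\ell(q)$.

1. *The center $\ell$ is not endangered.* Let $q$ be its witness in the class of $p$. By Lemma 11(a), some $c\in S$ $K^{28}$-serves $q$. Since $q$ is not cut, $\mathrm{sep}(\ell,c)\le\Lambda\sqrt{\tau_q}\le\Lambda\sqrt{\tau_p}$. By Lemma 8 with $z=\ell$, the center $c$ $K^{58}$-serves $p$.

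2. *We have $\ell=\ell_j$ with $j\in A$, and $\tau_j\le K^{30}\tau_p$.* Take $c=u_j\in S$. By (1), $D(p,c)\le\tau_p+d\tau_j\le K^{31}\tau_p$. By Lemma 12(b), $\mathrm{sep}(\ell,c)\le R^2\sqrt{d\tau_j}\le\Lambda\sqrt{\tau_p}$.

3. *We have $\ell=\ell_j$ with $j\in A$, and $\tau_j>K^{30}\tau_p$.* Take a center $c\in S$ that $K^{28}$-serves $p$. Lemma 12(b) with $r=K^{15}\sqrt{\tau_p}$ gives $\mathrm{sep}(\ell,c)\le\Lambda\sqrt{\tau_p}$.

Since $\eta\Lambda^2=\varepsilon$, the claim gives $F_p(S)\le K^{58}\tau_p$.

*A bound that usually holds.* If $p$ is not cut and $o(p)\in S$, then $F_p(S)\le D(p,O)+\varepsilon\tau_p$, because $o(p)$ is within distance $2\sqrt{\tau_p}$ of $\ell(p)$. By Lemma 11(b), this condition fails with probability $\lesssim2^{-h}\le K^{-59}$.

Combining the two bounds gives $\mathbb E F_p(S)\le D(p,O)+2\varepsilon\tau_p$. The lemma now follows from (4) and Lemma 5. ∎

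### 7.2 The dynamic program

Choose a representative point in every box. Let $c^{(s)}$ be the representative of the level-$s$ box containing $c$, and let $Q_s(p)$ be the level-$s$ cell containing $\ell(p)$. We measure a client's cost by the set of thresholds that it fails to meet. Define
$$G_{p,s}(S)=\text{the length of }\big\{\theta\in[\theta_s,\theta_{s+1}):\ D(p,c^{(s)})>\theta\text{ for all }c\in S\cap Q_s(p)\big\}.$$
Put $G_p=\sum_{s=0}^TG_{p,s}$ and $G=\sum_pw_pG_p$.

**Lemma 14.** *For every $S\subseteq X$ and every client $p$,*
$$\min\Big(\theta_{T+1},\frac{D(p,S)}{1+2\varepsilon}\Big)-\theta_0\ \le\ G_p(S)\ \le\ (1+3\varepsilon)F_p(S).$$

*Proof.* Let $\theta\in[\theta_s,\theta_{s+1})$. If $\theta$ is not counted in $G_{p,s}$, then Lemmas 4(a) and 6(a) give $D(p,S)\le(1+2\varepsilon)\theta$. This proves the lower bound.

Now suppose $\theta\ge(1+3\varepsilon)F_p(S)$, and let $c$ attain $F_p(S)$. Then $\eta\,\mathrm{sep}(\ell(p),c)^2<\theta_{s+1}$, so $c\in Q_s(p)$. Also $D(p,c^{(s)})\le(1+\varepsilon)F_p(S)+\varepsilon\theta\le\theta$. So $\theta$ is not counted, which proves the upper bound. ∎

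**Lemma 15.** *A set $S\subseteq X$ with $|S|\le k$ that minimizes $G$ can be found in time $2^{C\Lambda^d}(nB)^{O(1)}$.*

*Proof.* We keep one table entry for each level-$s$ cell $Q$, each integer $k'\le k$, and each set $Y$ of level-$s$ boxes meeting $Q$. The entry is the minimum of
$$\sum_{p:\,\ell(p)\in Q}w_p\sum_{s'\le s}G_{p,s'}(S)$$
over all $S\subseteq Q$ that have size $k'$ and occupy exactly the boxes in $Y$.

The terms with $s'=s$ depend only on $Y$. The remaining terms split among the children of $Q$. Since boxes are nested, the level-$(s-1)$ boxes occupied in a child determine the level-$s$ boxes occupied there. We can therefore combine the children one at a time, adding sizes and taking unions of box sets. At the top, we combine the level-$T$ cells by size alone.

By Lemmas 6(b) and 7(a), each cell has at most $2^{C\Lambda^d}$ sets $Y$. There are at most $|X|(T+1)$ cells. ∎

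One round is summarized below.

> **Algorithm Improve** (input: a solution of cost $\Gamma$)
> 1. Raise the solution to $\mu=\varepsilon\Gamma/(dW)$ to obtain $L$.
> 2. Build the candidates $X$, the boxes and the random cells (Section 5).
> 3. Compute a minimizer $S^*$ of $G$ (Lemma 15).
> 4. Return the cheaper of $S^*$ and the input.

**Lemma 16.** *The expected cost of the solution returned is at most $\mathrm{OPT}+40\varepsilon\Gamma$.*

*Proof.* We have $G(S^*)\le G(L)\le(1+3\varepsilon)(\mathrm{cost}(L)+W\theta_0)\le2\Gamma$. All weights are at least $1$, so $G_p(S^*)<\theta_{T+1}-\theta_0$ for every $p$. Lemma 14 then gives
$$\mathrm{cost}(S^*)\le(1+2\varepsilon)\big(G(S^*)+\varepsilon\Gamma\big)\le(1+2\varepsilon)\Big((1+3\varepsilon)\min_SF(S)+\varepsilon\Gamma\Big).$$
Take expectations, and use Lemma 13 together with $\mathrm{OPT}\le\Gamma$. ∎

### 7.3 From a rough approximation to the final one

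*Proof of Theorem 1.* Choose $k$ clients by farthest-first traversal under $H$ [16], and let $\rho$ be their covering radius. If $\rho=0$, this solution has cost zero.

Otherwise there are $k+1$ clients at pairwise distance at least $\rho$. Two of them share an optimal center, so $\mathrm{OPT}\ge\rho^2/4$. Raise the chosen clients to $\rho^2$. By Lemma 1, the resulting solution has cost $\Gamma_0\lesssim W\rho^2\lesssim W\cdot\mathrm{OPT}$.

Now apply Improve repeatedly. Since $40\varepsilon\le1/2$, Lemma 16 shows that the expected cost after $t$ rounds is at most $(1+80\varepsilon)\mathrm{OPT}+2^{-t}\Gamma_0$. After $\lesssim B$ rounds it is at most $(1+81\varepsilon)\mathrm{OPT}$. By Markov's inequality applied to the excess over $\mathrm{OPT}$, the cost is at most $(1+243\varepsilon)\mathrm{OPT}$ with probability at least $2/3$. Rescaling $\varepsilon$ gives the stated ratio.

Finally, by (2) we can choose $J=J(d,\gamma)$ so that $\Lambda^d\lesssim B^{\gamma/2}$. Lemma 15 then gives the stated running time. ∎

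## 8 The General Case: Weights in Binary

We prove Theorem 2 by a reduction from vertex cover. The parameters of the previous sections play no role here.

We use the following known consequence of the sparsification lemma [19], PCPs of quasi-linear size [14], and the linear-size reductions of [23].

**Fact.** *There are constants $\Delta_0$ and $0<\varepsilon_1<1$ such that, under ETH, minimum vertex cover on graphs with $\nu$ vertices and maximum degree at most $\Delta_0$ cannot be approximated within $1+\varepsilon_1$ in time $2^{O(\nu^{0.9})}$. The same holds for randomized algorithms under the randomized ETH.*

Fix $r\ge2$. Take such a graph with $\nu$ large and no isolated vertices. Its minimum vertex cover has size $\mathrm{VC}\ge\nu/(2\Delta_0)$.

### 8.1 The construction

Split the edges into $\Delta_0+1$ matchings, and let $q=\lceil\nu^{1/r}\rceil$. For each matching, label the vertices by strings in $\{0,\dots,q-1\}^r$, so that two vertices share a label exactly when the matching joins them.

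Each matching gets a *block* of $2r$ coordinates. A digit $y$ in the label of $v$ contributes two entries, $\nu^{1+y}$ and $\nu^{q-y}$, to a vector $x(v)$. This has the following effect:

(∗) If $uv$ is an edge, then $x(u)$ and $x(v)$ agree on the block of its matching. Every other vertex $v'$ has $x_i(v')\ge\nu\,x_i(u)$ for some $i$ in that block.

The vectors $x(v)$ are distinct, because two vertices are joined in at most one matching. Let $b_v$ have coordinates $2^{-x_i(v)}$. We add one more coordinate, called the *height*, and write it first. Put
$$Y_0=\nu^q,\qquad Y_1=2Y_0,\qquad Y_2=\nu^2Y_1,\qquad Y_3=\nu^3Y_2.$$
Each vertex $v$ has three clients.

| Client | Position | Weight |
|---|---|---|
| top | $(2^{-Y_1},b_v)$ | $2^{Y_1}/(\nu Y_2)$ |
| middle | $(2^{-Y_2},b_v)$ | $2^{Y_2}/Y_3$ |
| bottom | $(0,b_v)$ | $2^{Y_3}$ |

Each edge $uv$ has one client of weight $2/\nu$. Its height is $1/Y_1$. Its coordinates are $1/x_i(u)$ on the block of the matching containing $uv$, and $0$ elsewhere. We set $k=2\nu$ and leave the weights unnormalized. Constants in $O(\cdot)$ may depend on $r$.

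### 8.2 Analysis

**Lemma 17.** $\mathrm{OPT}\le\mathrm{VC}\cdot\ln2+O(1)$.

*Proof.* Take a minimum vertex cover.

For $v$ outside the cover, place centers at its middle and bottom clients. Its top client then pays at most $1/\nu$.

For $v$ in the cover, place centers at its top client and at $(2^{-Y_3}/\nu,b_v)$. Its bottom client pays $1/\nu$. Its middle client pays at most $Y_3^{-1}\ln(\nu2^{Y_3-Y_2})\le\ln2$.

Serve each edge client $p$ from the top center $c$ of an endpoint in the cover. Then
$$D(p,c)\le\sum_ip_i\ln(1/c_i)+\sum_ic_i\le(2r+1)\ln2+1.$$
The edge clients have total weight at most $\Delta_0$, so together they pay $O(1)$. ∎

**Lemma 18.** *From a solution of cost $Z\le3\nu$ we can compute a vertex cover of size at most $Z/(\ln2-1/\nu)$.*

*Proof.* We repeatedly use the bound $D(p,c)\ge p_i(\ln(p_i/c_i)-1)$, which holds for each coordinate $i$.

*Every vertex has exactly two centers.* Let $\rho=2^{-Y_0/2}/5$. Say that a center *belongs* to $v$ if it is within distance $\rho$ of $(0,b_v)$. These points are more than $2\rho$ apart, so a center belongs to at most one vertex.

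Each client of $v$ is within distance $\rho/2$ of $(0,b_v)$, and its weight exceeds $12\nu/\rho^2$. It must therefore be served by a center that belongs to $v$.

The center serving the bottom client has height at most $3\nu2^{-Y_3}$. If it also served the top client, that client would pay at least
$$\frac{(Y_3-Y_1)\ln2-\ln(3\nu)-1}{\nu Y_2}\ge\frac{\nu^2}2>3\nu.$$
So at least two centers belong to each vertex. Since $k=2\nu$, exactly two do, and there are no other centers.

*High centers are costly.* Call a center *high* if its height is at least $2^{-Y_2/2}$. Call a vertex high if a high center belongs to it. A high center cannot serve a middle or bottom client, since the bound $D\ge H^2$ shows that the client would pay more than $3\nu$. So the middle and bottom clients of a high vertex share its other center. The middle client then pays at least
$$\frac{(Y_3-Y_2)\ln2-\ln(3\nu)-1}{Y_3}\ge\ln2-\frac1\nu.$$

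*Uncovered edges are costly.* Let $p$ be the client of an edge $uv$ with no high endpoint, and let $c$ be its center. If $c$ is not high, then
$$D(p,c)\ge\frac{(Y_2/2)\ln2-\ln Y_1-1}{Y_1}\ge\frac\nu2.$$
Otherwise $c$ belongs to a vertex $v'\notin\{u,v\}$, and its coordinates other than the height are at most twice those of $b_{v'}$. By (∗) there is a coordinate $i$ with $p_i=1/x$ and $c_i\le2\cdot2^{-\nu x}$, where $x=x_i(u)$. Hence $D(p,c)\ge\nu\ln2-2\ge\nu/2$. In both cases the client pays at least $1$.

The high vertices, together with one endpoint of each edge that they miss, form the required cover. ∎

*Proof of Theorem 2.* By Lemmas 17 and 18, for large $\nu$ a $(1+\varepsilon_1/2)$-approximate clustering yields a $(1+\varepsilon_1)$-approximate vertex cover.

To move the instance into the simplex, let $\xi=2^{-2Y_3}$ and map each point $p$ to $(\xi p,\,1-\xi\|p\|_1)$. All clients, and all centers used in Lemma 17, have norm at most $1$. For these points the map multiplies the divergence by $\xi$ and adds at most $2\xi^2$. The total weight is $O(\nu2^{Y_3})$, so Lemma 17 holds with its right side multiplied by $\xi$. Conversely, dropping the last coordinate of the centers and dividing by $\xi$ turns a solution of cost $\xi Z$ into a solution of the original instance of cost at most $Z$.

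There are $2r(\Delta_0+1)+2$ coordinates. We pad them with zeros to $c_0r$, where $c_0=2\Delta_0+3$. All numbers have $O(Y_3)$ bits, and $Y_3=2\nu^{q+5}$. Hence both $\ln\ln W$ and the logarithm of the input length are $O(\nu^{1/r}\log\nu)$.

An algorithm as in the theorem, with $\varepsilon_0=\varepsilon_1/2$, would therefore approximate vertex cover in time $\exp(\sqrt\nu\,(\log\nu)^{O(r)})$. This contradicts the Fact. ∎

## 9 Numerical Precision

No step of the algorithm depends on resolving an exact tie. The tests of distance, type and closeness tolerate a small constant relative error, which affects only the constants in the analysis. The candidates only have to form a sufficiently fine grid, so they can be rational. Finally, $G_p$ changes by at most $\theta_0$ if all divergences are evaluated to within $\theta_0/(T+1)$. For rational inputs, polynomially many bits therefore suffice, and the bit complexity exceeds the bound of Theorem 1 by a factor polynomial in the input length.

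## 10 Further work

Our two bounds leave a gap in the dependence on $W$. We do not know whether time $\exp((\ln\ln W)^{O(d)})\cdot n^{O(1)}$ is achievable. That would give a quasi-polynomial scheme for binary weights and match the form of Theorem 2. The dimension in that theorem is a large constant, and it remains open whether ternary-input channels admit a PTAS for all weights. It would also be good to derandomize the algorithm.
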